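\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Free algebras of meromorphic Hermitian modular forms via Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of a theorem of Wang and Williams: over the imaginary-quadratic field of discriminant $-d$, $d\in\{4,7,8,11,15,19,20,24\}$, the symmetric Hermitian modular forms of degree two with poles on a certain Heegner divisor form a polynomial algebra. The generators are additive lifts of explicit Jacobi forms, and the ring structure is read off from leading Fourier--Jacobi coefficients. The same argument yields a further example, $d=35$.
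\end{abstract}

\maketitle

\section{Introduction}

Rings of holomorphic Hermitian modular forms of degree two are seldom free. Dern and Krieg \cite{DK} found a free algebra of symmetric forms over $\mathbb Q(\sqrt{-3})$, and Wang's classification \cite{W} excludes this for all discriminants other than $-3$ and $-4$. Wang and Williams \cite{WW} discovered eight free algebras by permitting poles along a Heegner divisor. The Proj of each of these is Looijenga's compactification \cite{L} of the complement of the divisor. We reprove their theorem, with the same divisors and weights, and add the case $d=35$.

\begin{theorem}\label{th:main}
Let $d\in\{4,7,8,11,15,19,20,24,35\}$ and $K=\mathbb Q(\sqrt{-d})$, and let $H_d$ be the divisor in Table~\ref{tab:main}. The ring $\cM_*^!$ of symmetric meromorphic modular forms for $\mathrm{SU}_{2,2}(\OK)$ that are holomorphic outside $H_d$ is freely generated by five forms of the listed weights. The Looijenga compactification of $\Gamma_K\backslash(\mathbf H_2-H_d)$ is the four-dimensional weighted projective space with these weights.
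\end{theorem}

The group $\Gamma_K$ is the discriminant kernel of the lattice $L=2U\oplus\OK$. In the table, $D(m)$ is the union of the hyperplanes $\lambda^\perp$ over all $\lambda\in L'$ of norm $m$, primitive or not.

\begin{table}[htbp]
\caption{Polar divisors and weights.}\label{tab:main}
\renewcommand\arraystretch{1.1}
\[
\begin{array}{ccc}
d & H_d & \text{Weights}\\ \hline
4 & \text{one of the two components of } D(1/4) & 2,4,6,8,10\\
7 & D(1/7) & 2,3,4,7,8\\
8 & D(1/8) & 2,3,4,6,8\\
11 & D(1/11) & 2,3,4,5,6\\
15 & D(1/15) & 2,3,3,4,4\\
19 & D(4/19) & 1,2,3,4,5\\
20 & D(4/20) & 1,2,3,3,5\\
24 & D(4/24) & 1,2,3,3,4\\
35 & D(4/35) & 1,2,2,3,3\\ \hline
\end{array}
\]
\end{table}

The proof in \cite{WW} treats one field at a time. Candidate generators and a skew-symmetric Borcherds product are obtained from computed vector-valued modular forms. Algebraic independence is checked by expanding a Jacobian or by restricting to subvarieties. Looijenga's Koecher principle and a Jacobian criterion then finish the argument. The case $d=4$ also belongs to the family of root lattices that is treated with the Jacobian criterion in \cite{WW2}, and Maeda and Nagano \cite{MN} have derived it from periods of K3 surfaces.

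Our argument treats all the fields together. The leading Fourier--Jacobi coefficient of a form in $\cM_*^!$ is an even theta function in one of its two elliptic variables. It is therefore a homogeneous polynomial in two fixed theta functions $A$ and $B$, whose coefficients are elliptic functions of the other variable. These coefficients turn out to lie in a polynomial ring on three classical functions, such as $\CC[\wp,\wp',g_2]$. Each of the five functions is the leading coefficient of an additive lift, and the theorem follows. Beyond standard facts on elliptic functions and Jacobi forms, the ring structure depends only on Borcherds' additive lift \cite{B}, which \cite{WW} also uses. We need no Borcherds products, Jacobians, Siegel or paramodular forms, or machine computation. Looijenga's theory serves only to identify the Proj.

Bounding leading Fourier--Jacobi coefficients by means of the symmetry $\tau\leftrightarrow w$ is the method of Aoki \cite{A1,A2}, which was applied to holomorphic forms for root lattices in \cite{WW1,WW2}. Lifts of weak theta blocks, and the use of leading coefficients to prove independence of meromorphic forms, appear in \cite{WW2}. The order function below is that of Gritsenko, Skoruppa and Zagier \cite{GSZ}. What we add is a form of Aoki's bound that tolerates poles and uses a second reflection when $d\ge19$, together with generators that attain it. The example $d=35$ appears to be new; it was suggested in \cite{WW} that the list of eight was probably complete.

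\section{Background}

\subsection{Hermitian modular forms and Heegner divisors}

Write $\fz=(u,z)$ for $u+z\sqrt{-d}/2$. Then
$$\OK=\{(u,z):\ z\in\ZZ,\ u\in\ZZ+dz/2\},\qquad Q(\fz)=u^2+dz^2/4,$$
where $Q$ is the norm form, and we put $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. The dual lattice $\OK^\#$ consists of the vectors $\ell=(r/2,2s/d)$ with $r\in\ZZ$ and $s\in\ZZ+dr/2$. They satisfy
$$\langle\ell,\fz\rangle=ru+sz,\qquad Q(\ell)=r^2/4+s^2/d.$$

As in \cite[\S2]{WW}, we regard symmetric Hermitian modular forms as modular forms with trivial character for $\Gamma_K=\widetilde{\mathrm O}^+(L)$. They are functions on the tube domain
$$\mathbf H_2=\{Z=(\tau,\fz,w)\in\CC^4:\ y_1>0,\ \det Y>0\}\subset(U\oplus\OK)\otimes\CC,$$
where $Y=(y_1,y,y_2)=\operatorname{Im}Z$, $Q(Z)=Q(\fz)-\tau w$ and $\det Y=-Q(Y)$. The group $\Gamma_K$ contains the Jacobi group. It also contains the reflections in the vectors of norm one in $U\oplus\OK$, which act linearly on $Z$ with trivial factor of automorphy. A vector $\lambda\in L'$ is given by integers $a,c,m,n$ and some $\ell\in\OK^\#$. Its norm is $Q(\lambda)=Q(\ell)-mn-ac$, and its hyperplane $\lambda^\perp$ is
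\begin{equation}\label{eq:plane}
aQ(Z)+n\tau+\langle\ell,\fz\rangle+mw+c=0.
\end{equation}

Set
$$N=1\quad\text{if } d\le15,\qquad N=2\quad\text{if } d\ge19.$$
Then $H_d$ is the union of the $\lambda^\perp$ with $Q(\lambda)=N^2/d$, where for $d=4$ we also require $\lambda\in(0,1/2)+L$. The integer $dQ(\lambda)$ is congruent to $s^2+dr^2/4$ modulo $d$. For our values of $d$, every such residue strictly between $0$ and $d/4$ is $1$ or $N^2$. Hence
\begin{equation}\label{eq:small}
0<Q(\lambda)<1/4\quad\Longrightarrow\quad\lambda^\perp\subset H_d.
\end{equation}

\begin{lemma}\label{lem:poles}
If $Z\in H_d$ and $\det Y>(N^2/d)\max(1,y_1^2)$, then $Nz\in\ZZ+\ZZ\tau$.
\end{lemma}

\begin{proof}
Let $Z=X+iY$ satisfy \eqref{eq:plane} for one of the vectors $\lambda$ defining $H_d$, and put $\mu=(-m,\ell,-n)$. Multiplying \eqref{eq:plane} by $a$ gives $Q(aZ+\mu)=Q(\lambda)$. If $a\neq0$, then $aX+\mu$ lies in the positive definite space $Y^\perp$, so
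$$Q(\lambda)=Q(aX+\mu)+a^2\det Y\ge\det Y,$$
contrary to the hypothesis. Thus $a=0$ and $ny_1+\langle\ell,y\rangle+my_2=0$, which gives
$$Q(\lambda)=Q(\ell+my/y_1)+m^2\det Y/y_1^2.$$
Therefore $m=0$ and $Q(\ell)=N^2/d$. This forces $r=0$, because $N^2/d<1/4$ if $d>4$ and $r$ is even if $d=4$. So $s=\pm N$, and \eqref{eq:plane} reads $n\tau\pm Nz+c=0$.
\end{proof}

\subsection{Jacobi forms and the additive lift}

Put $e(t)=e^{2\pi it}$, $q=e(\tau)$, $\zeta=e(z)$ and $p=e(w)$. The index of a function $f(\tau,\fz)$ will be a quadratic form $P$ in $\fz$, with bilinear form $\langle\, ,\rangle_P$. For $x=(x_u,x_z)\in\RR^2$ define
$$f[x](\tau,\fz)=q^{P(x)}e(\langle x,\fz\rangle_P)f(\tau,\fz+x\tau).$$
The \emph{Jacobi transformation law} of weight $k$ and index $P$ is
$$f(-1/\tau,\fz/\tau)=\tau^ke(P(\fz)/\tau)f(\tau,\fz),\qquad f(\tau+1,\fz)=f(\tau,\fz+x)=f[x](\tau,\fz)=f(\tau,\fz)\quad(x\in\OK).$$
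A holomorphic solution of the form $f=\sum_{n\ge0,\,\ell}c(n,\ell)q^ne(\langle\ell,\fz\rangle)$ is a \emph{weak Jacobi form}. Following \cite{GSZ}, we denote the order in $q$ of $f[x]$ by
$$\ord(f,x)=\min\{n+\langle\ell,x\rangle+P(x):\ c(n,\ell)\ne0\}.$$
It is additive in products. It does not decrease if $f$ is differentiated in $z$ and the index is kept.

For $P=mQ$ and fixed $(\tau,z)$, the transformation law with $x=(1,0)$ says that
\begin{equation}\label{eq:theta}
f(u+1)=f(u),\qquad f(u+\tau)=q^{-m}e(-2mu)f(u).
\end{equation}
These equations have no nonzero entire solution if $m<0$. If $m\ge0$, their even entire solutions form a space of dimension $m+1$.

We build Jacobi forms from two classical functions. The first is
$$\phi(z)=\frac{\vartheta(\tau,z)}{\eta(\tau)^3}=(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2}.$$
It has weight $-1$ and index $z^2/2$, up to the signs $\phi(z+1)=\phi[1](z)=-\phi(z)$. Its zeros are simple and are the points of $\ZZ+\ZZ\tau$. The function $\ord(\phi,t)$ is even and $1$-periodic in $t$, and the product shows that
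\begin{equation}\label{eq:phi}
\ord(\phi,t)=\frac{t^2-t}2\ge-\frac18\quad(0\le t\le1),\qquad \phi[\tfrac12]=-q^{-1/8}\big(1+O(q^{1/2})\big).
\end{equation}

The second is the Jacobi Eisenstein series $E_{k,D}$ of even weight $k\ge4$ and index $u^2+Dz^2/4$, where $D\ge0$ and $D\equiv d \bmod 4$. For $D=0$ we mean the Eisenstein series of index one in the variable $u$ from \cite[\S2]{EZ}. For $D>0$ it corresponds under the theta decomposition to the vector-valued Eisenstein series of weight $k-1$ with constant term $e_0$ \cite[\S1.2.3]{Br}. It is thus the sum of the theta series $\sum_{x\in\OK}1[x]$ and of multiples of terms $q^ne(ru+sz)$ with $n>r^2/4+s^2/D$. In both cases $E_{k,D}=1+O(q)$ and $\ord(E_{k,D},x)\ge0$. For $D>0$, completing the square gives the better bound
\begin{equation}\label{eq:eis}
\ord(E_{k,D},x)\ge\min(Dt^2/4,\ \varepsilon_D),\qquad t=\operatorname{dist}(x_z,\ZZ),
\end{equation}
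where $\varepsilon_D\in\frac1D\ZZ$ is the least positive value of $n-r^2/4-s^2/D$.

We quote the singular additive lift in terms of Jacobi forms.

\begin{theorem}[Borcherds {\cite[Theorems 6.2 and 14.3]{B}}]\label{th:lift}
Let $\psi=\sum c(n,\ell)q^ne(\langle\ell,\fz\rangle)$ be a weak Jacobi form of weight $k\ge1$ and index $Q$. There is a meromorphic modular form $\Phi_\psi$ of weight $k$ for $\Gamma_K$ whose poles lie on hyperplanes $\lambda^\perp$ with $\lambda\in\ell+L$, $Q(\lambda)=Q(\ell)-n>0$ and $c(n,\ell)\ne0$. For $Y$ in a Weyl chamber and $\det Y$ large,
\begin{equation}\label{eq:lift}
\Phi_\psi=\mathrm{const}+\sum_{(n,\ell,m)>0}\ \sum_{j\ge1}j^{k-1}c(nm,\ell)\big(q^ne(\langle\ell,\fz\rangle)p^m\big)^j,
\end{equation}
where $(n,\ell,m)>0$ means that $ny_1+\langle\ell,y\rangle+my_2$ is positive on the chamber.
\end{theorem}

The $q^0$-term of our forms $\psi$ will depend only on $z$. We use the chamber in which $0<\operatorname{Im}z\ll y_1\ll y_2$, so that positivity means $m>0$, or $m=0<n$, or $m=n=0<s$. If $c(n,\ell)\neq0$ then $n-Q(\ell)\ge\ord(\psi,-\ell)$. By \eqref{eq:small} this gives
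\begin{equation}\label{eq:crit}
\ord(\psi,x)>-1/4\ \text{ for all } x\in\RR^2\quad\Longrightarrow\quad\Phi_\psi\in\cM_k^!.
\end{equation}

\subsection{Leading Fourier--Jacobi coefficients}

If $N=2$, fix an element $\alpha\in\OK$ of odd norm with $\alpha_z=1$. For $d=19,20,24,35$ one can take
$$\alpha=\tfrac12(1+\sqrt{-19}),\quad\sqrt{-5},\quad1+\sqrt{-6},\quad\tfrac12(1+\sqrt{-35}).$$
Put $\xi_1=0$ and $\xi_2=\alpha/2$, and let $\Omega=\{\fz\in\CC^2:2z\notin\ZZ\}$. For $k\in\ZZ$ and $m\ge0$, let $\cJ_{k,m}$ be the space of meromorphic functions $f$ on $\mathbb H\times\CC^2$ that obey the Jacobi transformation law of weight $k$ and index $mQ$ and have the following properties:
\begin{itemize}
\item[(a)] $f$ is even in $u$, and also even in $z$ if $d=4$;
\item[(b)] $f$ is holomorphic wherever $Nz\notin\ZZ+\ZZ\tau$;
\item[(c)] for $\gamma\in\{1,N\}$ we have $f[\xi_\gamma]=O(q^{m/\gamma^2})$ as $y_1\to\infty$, locally uniformly on $\Omega$.
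\end{itemize}
These spaces form a bigraded ring $\cJ$.

\begin{prop}\label{prop:lead}
Every nonzero $F\in\cM_k^!$ has an expansion $F=\sum_{j\ge m}f_j(\tau,\fz)p^j$ with $m\ge0$ and $0\ne f_m\in\cJ_{k,m}$.
\end{prop}

We call $f_m$ the \emph{leading coefficient} of $F$.

\begin{proof}
Near a given $(\tau,\fz)$ and for large $y_2$, Lemma~\ref{lem:poles} confines the poles of $F$ to the divisor $Nz\in\ZZ+\ZZ\tau$, which does not involve $w$. So $F=\sum_{j\in\ZZ}f_jp^j$, where $f_j$ is meromorphic and satisfies (b) and the transformation law of index $jQ$. The reflections in $1\in\OK$ and, for $d=4$, in $\sqrt{-1}$ give (a). By \eqref{eq:theta}, $f_j=0$ for $j<0$. Let $f_m$ be the first nonzero coefficient.

To prove (c), put $\xi=\xi_\gamma$ and
$$G(\tau,\fz,w)=F\big(\tau,\ \fz+\xi\tau,\ w+\langle\xi,\fz\rangle+Q(\xi)\tau\big)=\sum_{j\ge m}f_j[\xi]\,p^j.$$
This substitution preserves $Q(Z)$, $\det Y$ and $y_1$. Since $Q(\gamma\xi)\equiv1\bmod\gamma$, the hyperplane
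$$\frac{Q(\gamma\xi)-1}{\gamma}\,\tau-\langle\gamma\xi,\fz\rangle+\gamma w=0$$
is the mirror of a vector of norm one in $U\oplus\OK$. The substitution turns its equation into $\gamma w=\tau/\gamma$. The invariance of $F$ under the reflection therefore becomes
\begin{equation}\label{eq:sym}
G(\tau,\fz,w)=G(\gamma^2w,\fz,\tau/\gamma^2).
\end{equation}

Let $\fz$ vary in a compact subset of $\Omega$, and let $C$ be large. Suppose that $\gamma^2y_2\ge y_1>C$. Since $N^4<d$,
$$\det Y\ge y_1^2/\gamma^2-Q(y)>(N^2/d)\,y_1^2.$$
Also $N(z+\xi_z\tau)\notin\ZZ+\ZZ\tau$, because $N\xi_z\in\ZZ$, $Nz\notin\ZZ$ and $y_1$ is large. By Lemma~\ref{lem:poles}, $G$ is holomorphic at these points. By \eqref{eq:sym} it is holomorphic whenever both $y_1$ and $\gamma^2y_2$ exceed $C$. There it has period $1$ in $w$ and period $\gamma^2$ in $\tau$, so it is a Laurent series in $q^{1/\gamma^2}$ and $p$, symmetric in these two variables. All exponents of $p$ are at least $m$, and hence so are all exponents of $q^{1/\gamma^2}$.
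\end{proof}

\section{Construction of the generators}

We will use one differential operator. If $\psi=\phi(z)\chi$ is a weak Jacobi form of weight $k$ and index $Q$ that is divisible by $\phi(z)$, put
$$\partial\psi=\frac{\partial\psi}{\partial z}-\frac d2\,\phi'(z)\chi.$$
Then $2\,\partial\psi/\psi$ is the logarithmic $z$-derivative of $\psi^2/\phi(z)^d$, whose index $2u^2$ does not involve $z$. So $\partial\psi$ is a weak Jacobi form of weight $k+1$ and index $Q$. The formula shows that $\ord(\partial\psi,x)\ge\ord(\psi,x)$.

\subsection{Lifts that begin with an elliptic function}

Consider the following weak Jacobi forms $\psi_k$ of weight $k$ and index $Q$:
$$\psi_1=\phi(z)^2\phi(2z)E_{4,d-12},\quad\psi_2=\phi(z)^2E_{4,d-4},\quad\psi_3=\partial\psi_2,\quad\psi_4=E_{4,d},\quad\psi_6=E_{6,d}.$$
We use $\psi_1$ only if $N=2$, and $\psi_3$ only if $d>4$. Let $\wp=\wp(\tau,z)$ be the Weierstrass function, with invariants $g_2,g_3$, and put $h=\wp''/\wp'$.

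\begin{lemma}\label{lem:zero}
For $k=1,2,3,4,6$, the lift of $\psi_k$ belongs to $\cM_k^!$, and its leading coefficient is a nonzero multiple of $h,\wp,\wp',g_2,g_3$ respectively.
\end{lemma}

\begin{proof}
We first locate the poles. The criterion \eqref{eq:crit} applies at once to $\psi_4$ and $\psi_6$. Let $d>4$ and $t=\operatorname{dist}(x_z,\ZZ)$. By \eqref{eq:phi} and \eqref{eq:eis},
\begin{align*}
\ord(\psi_3,x)\ge\ord(\psi_2,x)&\ge t^2-t+\min\big(\tfrac{d-4}4t^2,\ \varepsilon_{d-4}\big)\ge\min\big(-\tfrac1d,\ \varepsilon_{d-4}-\tfrac14\big),\\
\ord(\psi_1,x)&\ge3t^2-2t+\min\big(\tfrac{d-12}4t^2,\ \varepsilon_{d-12}\big)\ge\min\big(-\tfrac4d,\ \varepsilon_{d-12}-\tfrac13\big).
\end{align*}
The first bound exceeds $-1/4$. In the second, $D=d-12$ is $7$, $8$, $12$ or $23$. For these $D$ the congruence $s^2+Dr^2/4\equiv-1\bmod D$ has no solution, so $\varepsilon_D\ge2/D>1/12$. Thus the second bound also exceeds $-1/4$, and \eqref{eq:crit} applies.

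If $d=4$, we have $\ord(\psi_2,x)\ge t^2-t$. Taking $x=-\ell$, we see that a term with $Q(\ell)>n$ has $Q(\ell)-n=1/4$ and $s$ odd. Then $r$ is even, so the corresponding poles lie on $H_4$.

Up to nonzero factors, the $q^0$-terms $\sum_sc_s\zeta^s$ of the five forms are
$$\zeta^2-2\zeta+2\zeta^{-1}-\zeta^{-2},\qquad\zeta-2+\zeta^{-1},\qquad(d-4)(\zeta-\zeta^{-1}),\qquad1,\qquad1.$$
By \eqref{eq:lift}, the coefficient of $p^0$ in the lift is
$$\mathrm{const}+\sum_{j\ge1}j^{k-1}\Big(\sum_{s>0}c_s\zeta^{js}+\sum_{n\ge1}q^{nj}\sum_sc_s\zeta^{js}\Big).$$
Compare this with the $q$-expansions of $g_2$ and $g_3$ and with
$$\frac{\phi'}{\phi}=-\pi i-2\pi i\sum_{j\ge1}\Big(\zeta^j+\sum_{n\ge1}q^{nj}(\zeta^j-\zeta^{-j})\Big),\qquad
\frac{\wp}{(2\pi i)^2}=\frac1{12}+\sum_{j\ge1}j\Big(\zeta^j+\sum_{n\ge1}q^{nj}(\zeta^j-2+\zeta^{-j})\Big).$$
Since $\wp'$ is a constant multiple of $\phi(2z)/\phi(z)^4$, we have $h=2\frac{\phi'}\phi(2z)-4\frac{\phi'}\phi(z)$. In each case, then, the coefficient of $p^0$ differs from a nonzero multiple of the stated function by a constant. This constant transforms with positive weight, so it is zero.
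\end{proof}

\subsection{Lifts of theta blocks}

Let $\Delta=\eta^{24}$. For nonnegative integers with $j^2+2a+8b=d$, put
$$\Theta_{j,a,b}=\Delta\,\phi(u+jz/2)\,\phi(u-jz/2)\,\phi(z)^a\,\phi(2z)^b.$$
The arguments of the factors $\phi$ are integral linear forms on $\OK$ whose squares add up to $2Q$. Their sum is therefore even on $\OK$, and the signs in the transformation law cancel. So $\Theta_{j,a,b}$ is a weak Jacobi form of weight $10-a-b$ and index $Q$. Define $A$ and $B$ by Table~\ref{tab:AB}.

\begin{table}[htbp]
\caption{The Jacobi forms $A$ and $B$.}\label{tab:AB}
\renewcommand\arraystretch{1.2}
\[
\begin{array}{c|ccccc|cccc}
d&4&7&8&11&15&19&20&24&35\\ \hline
A&\Theta_{0,2,0}&\Theta_{1,3,0}&\Theta_{0,4,0}&\Theta_{1,5,0}&\Theta_{1,7,0}&\Theta_{1,5,1}&\Theta_{0,6,1}&\Theta_{0,4,2}&\Theta_{1,5,3}\\
B&\Theta_{2,0,0}&\partial A&\Theta_{2,2,0}&\partial A&\partial A&\Theta_{3,5,0}&\Theta_{2,4,1}&\Theta_{2,6,1}&\Theta_{3,5,2}\\
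\text{Weights}&8,10&7,8&6,8&5,6&3,4&4,5&3,5&4,3&2,3
\end{array}
\]
\end{table}

\begin{lemma}\label{lem:one}
The lifts $\Phi_A$ and $\Phi_B$ belong to $\cM_*^!$ and have leading coefficients $A$ and $B$. Moreover, suppressing $\tau$ and $z$ on the left,
\begin{equation}\label{eq:det}
A(u)B(v)-A(v)B(u)=\kappa\,\Delta^2\,\phi(u+v)\,\phi(u-v)\,\phi(z)^{\mu}\,\phi(2z)^{\nu}
\end{equation}
with a constant $\kappa\ne0$ and integers $\mu,\nu\ge0$. If $N=1$ then $\nu=0$. If $N=2$ then $\mu=11$ for odd $d$ and $\mu=12$ for even $d$.
\end{lemma}

\begin{proof}
Each theta block in the table has at most ten factors $\phi$, so its order is at least $1-10/8=-1/4$. Ten factors occur only in $\Theta_{1,5,3}$. There equality would require both $x_z$ and $2x_z$ to lie in $\frac12+\ZZ$, which is impossible. So \eqref{eq:crit} applies to $A$ and $B$. As both are $O(q)$, formula \eqref{eq:lift} gives $\Phi_A=Ap+O(p^2)$ and $\Phi_B=Bp+O(p^2)$; the constant term again vanishes because the weight is positive.

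Put $T_\beta(u)=\phi(u+\beta)\phi(u-\beta)=(2\pi i)^{-2}\phi(u)^2\phi(\beta)^2(\wp(\beta)-\wp(u))$. The second expression yields Weierstrass' three-term identity
$$T_\beta(u)T_{\beta'}(v)-T_\beta(v)T_{\beta'}(u)=\phi(u+v)\phi(u-v)\phi(\beta+\beta')\phi(\beta-\beta').$$
If $B$ is a theta block, take $(\beta,\beta')=(0,z)$ or $(z/2,3z/2)$. The last two factors become $-\phi(z)^2$ or $-\phi(z)\phi(2z)$. If $B=\partial A$, differentiate in $\beta'$ and set $\beta=\beta'=z/2$. The last two factors become $-2\pi i\,\phi(z)$. In each case \eqref{eq:det} follows, and the exponents can be read from the table.
\end{proof}

\section{The graded rings}

By Proposition~\ref{prop:lead}, all the leading coefficients found in Lemmas~\ref{lem:zero} and~\ref{lem:one} lie in $\cJ$. We now show that five of them generate $\cJ$ freely.

\subsection{Jacobi forms of index zero}

\begin{lemma}\label{lem:R}
The ring $\cR=\bigoplus_k\cJ_{k,0}$ is freely generated by
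$$\wp,\ g_2,\ g_3\quad(d=4),\qquad\wp,\ \wp',\ g_2\quad(7\le d\le15),\qquad h,\ \wp,\ \wp'\quad(d\ge19).$$
\end{lemma}

\begin{proof}
Let $f\in\cJ_{k,0}$. By \eqref{eq:theta} it does not depend on $u$, and it is an elliptic function of $z$ for the lattice $\ZZ+\ZZ\tau$.

Suppose first that $N=2$. The Laurent coefficients of $f$ at $z=1/2$ transform like modular forms for $\Gamma_0(2)$. Their expansions at the two cusps are the Laurent coefficients of $f$ at $z=1/2$ and at $z=\tau/2$. These are bounded as $y_1\to\infty$, by Cauchy's formula and (c) for $\gamma=1$ and $\gamma=2$. So the coefficients lie in $M_*(\Gamma_0(2))=\CC[\wp(1/2),g_2]$. Now $h$ has a simple pole of residue $1$ at $z=1/2$. By subtracting homogeneous polynomials in $h,\wp,g_2$ we can therefore remove the pole of $f$ at $z=1/2$. This removes the poles at all three half-periods, since $\mathrm{SL}_2(\ZZ)$ permutes them transitively.

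For either value of $N$, we may now assume that $f$ has poles only on $\ZZ+\ZZ\tau$. By (c), its Laurent coefficients at $z=0$ lie in $M_*(\mathrm{SL}_2(\ZZ))=\CC[g_2,g_3]$. After subtracting a homogeneous polynomial in $\wp,\wp',g_2,g_3$, at most a simple pole remains. The remainder is then constant in $z$ and lies in $\CC[g_2,g_3]$. If $d=4$, then $f$ is even and $\wp'$ is not needed. The relations
$$g_3=4\wp^3-g_2\wp-(\wp')^2,\qquad g_2=12\wp^2-2h\wp'$$
show that the three listed functions generate $\cR$. They are algebraically independent because $\cR$ contains the three algebraically independent functions $g_2,g_3,\wp$.
\end{proof}

\subsection{Jacobi forms of positive index}

\begin{prop}\label{prop:J}
The ring $\cJ$ is the polynomial ring $\cR[A,B]$.
\end{prop}

\begin{proof}
Let $f\in\cJ_{k,m}$, and fix real numbers $0<u_0<\dots<u_m<1/2$. The matrix $\big(A(u_i)^jB(u_i)^{m-j}\big)_{i,j=0}^m$ has the Vandermonde determinant
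$$\pm\prod_{i<j}\big(A(u_i)B(u_j)-A(u_j)B(u_i)\big).$$
By \eqref{eq:det}, this is nonzero whenever $Nz\notin\ZZ+\ZZ\tau$. For such $(\tau,z)$, the $m+1$ monomials $A^jB^{m-j}$ are thus a basis of the even entire solutions of \eqref{eq:theta}. Hence there is a unique expression
\begin{equation}\label{eq:exp}
f=\sum_{j=0}^m\rho_j(\tau,z)A^jB^{m-j}.
\end{equation}
Cramer's rule at the points $u_i$ shows that the $\rho_j$ are meromorphic and satisfy (b). By uniqueness they satisfy (a) and the transformation law of index zero, with the appropriate weights. It remains to check (c).

Let $\xi=\xi_\gamma$. If $A$ and $B$ are replaced by $A[\xi]$ and $B[\xi]$, the right side of \eqref{eq:det} becomes
$$\kappa\,\Delta^2\,\phi[2\xi_u](u+v)\,\phi(u-v)\,\phi[\xi_z](z)^{\mu}\,\phi[2\xi_z](2z)^{\nu}.$$
For $\gamma=1$ there are no shifts, and this has order $2$ in $q$. For $\gamma=2$ we have $\xi_z=1/2$ and $2\xi_u\in\ZZ+d/2$. By the value of $\mu$ in Lemma~\ref{lem:one}, exactly twelve factors $\phi$ are then shifted by an element of $\frac12+\ZZ$, and the others by integers. By \eqref{eq:phi} the order is $2-12/8=1/2$. In both cases the order is $2/\gamma^2$. For $(u,v)=(u_i,u_j)$ with $i\ne j$, the coefficient of $q^{2/\gamma^2}$ is a nonzero constant times a product of powers of $\sin\pi z$ and $\sin2\pi z$, so it has no zero with $2z\notin\ZZ$.

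Now apply $[\xi]$ to \eqref{eq:exp}, divide by $q^{m/\gamma^2}$, and set $u=u_0,\dots,u_m$. This gives a linear system for the $\rho_j[\xi]$. Its entries are bounded as $y_1\to\infty$, by (c) for $f$, $A$ and $B$. By the previous paragraph its determinant is bounded away from zero. Both bounds are locally uniform for $2z\notin\ZZ$. Hence $\rho_j[\xi]=O(1)$ locally uniformly, and $\rho_j\in\cR$.
\end{proof}

\subsection{Modular forms with poles on $H_d$}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:zero} there are forms $F_1,F_2,F_3\in\cM_*^!$ whose leading coefficients are the generators of $\cR$ in Lemma~\ref{lem:R}. Put $F_4=\Phi_A$ and $F_5=\Phi_B$. These five forms have the weights in Table~\ref{tab:main}, and their leading coefficients generate $\cJ$ freely by Proposition~\ref{prop:J}.

The forms are algebraically independent: in any relation among them, the terms of lowest total degree in $F_4,F_5$ would give a relation among the leading coefficients.

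Let $F\in\cM_k^!$ be nonzero, with leading coefficient $f_m\in\cJ_{k,m}$. Write $f_m$ as a bihomogeneous polynomial in the five leading coefficients, and subtract the same polynomial in $F_1,\dots,F_5$ from $F$. The result lies in $\cM_k^!$ and is $O(p^{m+1})$. The generators of $\cJ$ have positive weight, so $\cJ_{k,m}=0$ for $m>k$. Repeating the subtraction therefore leads to zero after finitely many steps. This proves
$$\cM_*^!=\CC[F_1,\dots,F_5].$$

By \cite[Corollary 7.5]{L}, the Looijenga compactification is $\operatorname{Proj}\cM_*^!$ provided that every nonempty intersection in $\mathbf H_2$ of hyperplanes of $H_d$ has dimension at least three (see \cite[\S2]{WW2} for this form of the hypothesis). We finish by checking that these hyperplanes are pairwise disjoint.

Suppose that two distinct hyperplanes $\lambda_1^\perp,\lambda_2^\perp$ of $H_d$ meet. We take the $\lambda_i$ primitive in $L'$, so their norms are $1/d$ or $N^2/d$. They span a positive definite plane, so
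$$\delta=4Q(\lambda_1)Q(\lambda_2)-\langle\lambda_1,\lambda_2\rangle^2>0.$$
Moreover $\delta\in\frac1d\ZZ$, since this holds for every $2\times2$ minor of the Gram matrix of $L'=2U\oplus\OK^\#$. If $d>4$ and one of the norms is $1/d$, then $\delta\le4N^2/d^2<1/d$, a contradiction. So both norms are $N^2/d$, and $d=4$ or $N=2$. If $d=35$, then $d^2\delta=64-(35\langle\lambda_1,\lambda_2\rangle)^2$ would have to equal $35$, but $29$ is not a square. If $d=4,19,20,24$, then the vectors in question lie in a single coset of $L$ up to sign. Hence $\pm\langle\lambda_1,\lambda_2\rangle\in2N^2/d+\ZZ$. Since $2N^2/d\le1/2$, this gives $\delta\le0$, as in \cite[Lemma 2.4]{WW2}, which is again a contradiction.
\end{proof}

\end{document}
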